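# A short proof of covert secret key generation against an active warden

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tahmasbi and Bloch proved that two parties can covertly generate a secret key over a channel whose state sequence is chosen by the warden. We give a short, self-contained proof with an explicit protocol. The receiver first processes his output so that it is exactly uniform whenever the transmitter is idle. He then uses it to mask a random multiple of the key in a finite field. One second-moment bound gives both secrecy and covertness, and one union bound gives reliability. The proof works for any finite state alphabet and removes one hypothesis of the original theorem.

## 1. Introduction

### The model

We use the model of [1]. Alice has a memoryless channel to Bob and to a warden, Willie. On input $x\in\{0,1\}$ and in state $s\in\mathcal S$, the outputs $(Y,Z)$ of Bob and Willie have joint law $W_x^s$, with marginals $P_x^s$ and $Q_x^s$. All alphabets are finite. Input $0$ means "idle", and we call input $1$ a *pulse*. Willie fixes an arbitrary sequence $\mathbf s\in\mathcal S^n$, unknown to Alice and Bob.

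Alice and Bob have private randomness and a shared secret *seed* of entropy $r$. Bob also has an authenticated public channel of unlimited capacity, whose transcript is $F$. After $n$ channel uses, each party outputs an $m$-bit string and a length in $\{0,\dots,m\}$. Write $K$ and $\ell$ for Bob's outputs, and $u$ for the uniform law on any finite set.

The error probability $P_e$ is the probability that the two lengths differ or that the strings differ in their first $\ell$ bits. Secrecy and covertness are measured by

$$
S=D(P_{KF\mathbf Z}\,\|\,u\times P_{F\mathbf Z}),\qquad 
C=D(P_{F\mathbf Z}\,\|\,u\times Q_0^{\mathbf s}),\qquad Q_0^{\mathbf s}=\prod_{i=1}^n Q_0^{s_i}.
$$

A sequence of codes *achieves throughput $R$* along $(\mathbf s_n)$ if $m=\omega(\log n)$, $P_e\to0$, $S\to0$, $C\le\tau_n\to0$, and, with probability tending to one,

$$
\frac{\ell\ln 2-r}{\sqrt{n\tau_n}}\ \ge\ R-o(1). \tag{1}
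$$

Information is measured in nats, the unit in which the covertness expansion used in [1] holds. The definition in [1] is written without the $o(1)$, but the proof there ends with a loss of $o(1)+O(\zeta)$ for an arbitrary fixed $\zeta>0$. Section 5 also treats the definition without the $o(1)$.

Throughout we assume, for every state $s$,

$$
W_0^s=P_0\times Q_0^s,\qquad P_1^s\ll P_0,\qquad Q_1^s\ll Q_0^s, \tag{H}
$$

where $P_0$ does not depend on $s$. The first condition is explicit in [1]. The other two are implicit there, since without them the quantity $I^s$ below reads $\infty-\infty$. Put

$$
\chi^s=\sum_z \frac{(Q_1^s(z)-Q_0^s(z))^2}{Q_0^s(z)}.
$$

### Previous results

**Theorem A** (Tahmasbi and Bloch [1, Theorem 2]). *Assume (H), $\mathcal S=\{0,1\}$ and $P_1^0\ne P_1^1$. There is one sequence of codes that, for every $\beta\in[0,1]$ and every $(\mathbf s_n)$ whose fraction of ones tends to $\beta$, achieves*

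$$
R(\beta)=\sqrt2\;\frac{D\big((1-\beta)P_1^0+\beta P_1^1\,\|\,P_0\big)-(1-\beta)I^0-\beta I^1}{\sqrt{(1-\beta)\chi^0+\beta\chi^1}},
$$

*where $I^s=D(Q_1^s\|Q_0^s)+D(P_1^s\|P_0)-D(W_1^s\|W_0^s)+D(W_1^s\|P_1^s\times Q_1^s)$.*

This extends the same authors' result for a passive warden [2]. The proof in [1] takes six lemmas and five appendices. It uses a modified likelihood encoder, a concentration bound for reciprocals of binomial variables, one-shot reliability and secrecy bounds, an error-exponent analysis for sparse inputs, and Ahlswede's elimination technique.

I know of no other proof of Theorem A. Related work on classical-quantum channels [3] and multiple-access channels [4] also uses the likelihood encoder. The protocol of [5] uses pulse-position modulation and hashing, but it concerns a different model, with trace-norm covertness, and does not give Theorem A.

The reason given in [1, 3] for avoiding ordinary source coding and hashing is their finite-length penalty. The log-probability of Bob's noise typically fluctuates by order $\sqrt n$, which exceeds the length of the whole key.

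### What is new

The contribution is a simpler proof, built on three observations.

1. Bob can make his idle noise exactly uniform, at negligible cost in rate. The $\sqrt n$ fluctuation then disappears, and hashing works.
2. The random code can then be a single uniform field element. Bob simply publishes it, so no derandomization is needed.
3. Secrecy and covertness then hold *whatever key length Bob chooses*. His estimate of the channel affects only reliability and rate, and for these Chebyshev's inequality is enough.

We prove the following stronger statement. For $\mathbf s\in\mathcal S^n$ put

$$
\bar P_{\mathbf s}=\frac1n\sum_i P_1^{s_i},\qquad D_{\mathbf s}=D(\bar P_{\mathbf s}\|P_0),\qquad \chi_{\mathbf s}=\frac1n\sum_i\chi^{s_i}.
$$

**Theorem 1.** *Assume (H), with any finite $\mathcal S$. Let $k=k_n$ be integers with $k/\ln n\to\infty$ and $k/n\to0$, and fix $\varepsilon\in(0,1)$. For all large $n$ there is a code with $m\ge k$ and a uniformly distributed seed of entropy $r=o(k)$ such that, for every $\mathbf s\in\mathcal S^n$,*

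$$
P_e\le\varepsilon,\qquad S\le e^{-\varepsilon k/3}\le\varepsilon,\qquad C\le\frac{k^2}{2n}(\chi_{\mathbf s}+\varepsilon),
$$

$$
\Pr\big[\ell\ln2-r\ge k(D_{\mathbf s}-4\varepsilon)\big]\ge1-\varepsilon .
$$

The hypothesis $P_1^0\neq P_1^1$ is not needed. The secrecy bound holds even if the seed and $\ell$ are later disclosed.

The individual tools are classical. Sparse inputs for covert communication come from [6, 7]. Secret pilot positions and a one-time-padded announcement of the rate come from [1]. Publishing a codeword plus an observation goes back to Maurer [8]. Lemma 2 is a discretized probability integral transform. Lemma 3 is a version of the leftover hash lemma [9], in the masking form of Dodis and Smith [10]. The decoder is the minimum-entropy decoder of [11]. We prove everything we need from these sources.

## 2. Two lemmas

By (H), letters $y$ with $P_0(y)=0$ never occur, so we delete them from Bob's alphabet $\mathcal Y$.

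**Lemma 2 (flattening).** *For every $\varepsilon>0$ there are an integer $b\ge1$ and a random map $\Phi:\mathcal Y\to\{0,1\}^b$ such that $\Phi P_0=u$ and $D(\Phi P\|u)\ge D(P\|P_0)-\varepsilon$ for every law $P$ on $\mathcal Y$.*

*Proof.* Split $[0,1)$ into intervals of lengths $P_0(y)$. On input $y$, pick a uniform point in the interval of $y$ and output its first $b$ binary digits.

If $y\sim P$, the point has a density $\rho$ equal to $P(y)/P_0(y)$ on the interval of $y$. For $P=P_0$ this density is $1$, so $\Phi P_0=u$. In general,

$$
D(P\|P_0)=\int\rho\ln\rho,\qquad D(\Phi P\|u)=\int\rho_b\ln\rho_b,
$$

where $\rho_b$ is $\rho$ averaged over each dyadic cell of length $2^{-b}$. The functions $\rho$ and $\rho_b$ are bounded by $1/\min_yP_0(y)$ and differ on at most $|\mathcal Y|$ cells. So the integrals differ by $O(2^{-b})$, uniformly in $P$. ∎

From now on, densities are taken with respect to the uniform law, and $\|f\|^2$ is the uniform average of $f^2$.

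**Lemma 3 (masking).** *Let $U,A,M$ be independent random elements of a finite field $\mathbb F$. Suppose that $U$ has density $f$, that $A$ is uniform, and that $M$ is uniform on a set of $L$ elements. Then*

$$
D(P_{A,\,U+AM}\,\|\,u)\le \|f\|/\sqrt L .
$$

*Proof.* The pair has density $g(a,v)=\frac1L\sum_w f(v-aw)$, where $w$ ranges over the values of $M$. For $w\ne w'$, the map $(a,v)\mapsto(v-aw,\,v-aw')$ is a bijection of $\mathbb F^2$. Hence $f(v-aw)f(v-aw')$ has average $1$, and so $\|g\|^2\le1+\|f\|^2/L$. By Jensen's inequality, the divergence is at most $\ln\|g\|^2$. Finally, $\ln(1+x)\le\sqrt x$ for $x\ge0$. ∎

## 3. The protocol

Take $b$ and $\Phi$ from Lemma 2, and set

$$
q=2^b,\qquad \alpha=k/n,\qquad m=bk,\qquad d=\lceil\varepsilon k\rceil,\qquad t=\big\lceil\sqrt{k/\ln n}\,\big\rceil .
$$

Thus $q$ is a constant, $t\to\infty$, and $t\ln n=o(k)$.

A *symbol* is an element of $\{0,1\}^b$. Identify the strings of $n$ symbols with the field $\mathbb F$ of order $2^{bn}$. The *score* of a string of symbols is $D(\nu\|u)$, where $\nu$ is its empirical distribution, or *type*. Scores lie in $[0,b\ln2]$, and the empty string has score $0$.

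**Seed.** The seed consists of a uniform ordered list $J$ of $t$ distinct times in $\{1,\dots,n\}$ and an independent uniform pad $\sigma\in\mathbb Z_{m+1}$. It is uniformly distributed, and

$$
e^r\le n^t(m+1)=e^{o(k)}. \tag{2}
$$

**Alice transmits.** She extends $J$ at random to a uniform ordering $\pi_1,\dots,\pi_n$ of all the times. She draws an independent $N\sim\mathrm{Bin}(n,\alpha)$ and sends pulses exactly at times $\pi_1,\dots,\pi_N$. Given $N$, the pulse set is a uniform $N$-subset, so her inputs $X_i$ are i.i.d. Bernoulli$(\alpha)$.

**Bob chooses the length.** He applies $\Phi$ independently to each $Y_i$ and obtains $U=(U_1,\dots,U_n)\in\mathbb F$. Let $\hat D_j$ be the score of $(U_{\pi_1},\dots,U_{\pi_j})$. Knowing $J$, Bob can compute $\hat D_t$. He sets

$$
\ell=\max\big\{0,\ \lfloor k(\hat D_t-2\varepsilon)/\ln2\rfloor\big\}\le m .
$$

**Bob speaks.** He draws independent uniform $K\in\{0,1\}^m$, $V\in\{0,1\}^d$ and $A\in\mathbb F$. He forms the bit string

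$$
M=(V,K_1,\dots,K_\ell,0,\dots,0)\in\mathbb F,
$$

which is possible because $d+m\le bn$ for large $n$. He publishes

$$
F=(A,B,G),\qquad B=U+AM,\qquad G=\ell+\sigma \bmod (m+1),
$$

and outputs $K$ and $\ell$.

**Alice decodes.** She recovers $\ell$ from $G$. Among the $2^{d+\ell}$ possible values $w$ of $M$, she chooses one that maximizes the score of $B-Aw$ restricted to her pulse times. She reads the $\ell$ key bits from $w$ and pads them with zeros to length $m$.

The formalism of [1] has a public symbol at every time. Bob sends $F$ last, preceded by independent uniform filler, which changes none of $P_e$, $S$ and $C$.

## 4. Proof of Theorem 1

Fix $\mathbf s$. Every estimate below is uniform in $\mathbf s$. We write $o_P(1)$ for a quantity that tends to zero in probability, uniformly in $\mathbf s$.

### Secrecy and covertness

We first bound the density $f_{\mathbf z}$ of $U$ given $\mathbf Z=\mathbf z$. Choose $c\ge1$ with $Q_1^s\le cQ_0^s$ for all $s$. By Bayes' rule,

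$$
\lambda_i:=\Pr[X_i=1\mid Z_i=z_i]\le\frac{c\alpha}{1-\alpha+c\alpha}\le c\alpha .
$$

Given $X_i=0$, the symbol $U_i$ is uniform and independent of $Z_i$, by (H) and Lemma 2. So, given $Z_i=z_i$, its density is $1+\lambda_i(g_i-1)$ for some density $g_i$ on $q$ points. Its squared norm is $1+\lambda_i^2(\|g_i\|^2-1)\le1+qc^2\alpha^2$. The pairs $(U_i,Z_i)$ are independent, so for every $\mathbf z$ of positive probability,

$$
\|f_{\mathbf z}\|^2\le(1+qc^2\alpha^2)^n\le e^{qc^2k^2/n}=e^{o(k)}. \tag{3}
$$

Now give Willie also $T=(J,\ell)$, which takes at most $n^t(m+1)$ values. Define

$$
\Delta=D(P_{KF\mathbf ZT}\,\|\,u\times u\times P_{\mathbf ZT}).
$$

The key $K$ is uniform and independent of $(U,\mathbf Z,T)$. The padded length $G$ is uniform and independent of $(K,A,B,\mathbf Z,T)$. Hence $\Delta$ is the average divergence from uniform of the law of $(A,B)$ given $(K,\mathbf Z,T)$.

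Condition on $K$, on $\mathbf Z=\mathbf z$ and on $T=\theta$. Then $U,A,M$ are independent, $A$ is uniform, and $M$ is uniform on $2^d$ values. The density of $U$ is pointwise at most $f_{\mathbf z}/P(\theta\mid\mathbf z)$. Summing over pairs $(\mathbf z,\theta)$ of positive probability, Lemma 3, (2) and (3) give

$$
\Delta\le2^{-d/2}\sum_{\mathbf z,\theta}P(\mathbf z,\theta)\frac{\|f_{\mathbf z}\|}{P(\theta\mid\mathbf z)}
\le2^{-d/2}\,n^t(m+1)\max_{\mathbf z}\|f_{\mathbf z}\|
\le e^{-\varepsilon k/3} \tag{4}
$$

for large $n$, because $\frac12\ln2>\frac13$.

The chain rule, followed by data processing (discarding $T$), gives

$$
S+D(P_{F\mathbf Z}\,\|\,u\times P_{\mathbf Z})=D(P_{KF\mathbf Z}\,\|\,u\times u\times P_{\mathbf Z})\le\Delta .
$$

Therefore

$$
S\le\Delta,\qquad C=D(P_{F\mathbf Z}\|u\times P_{\mathbf Z})+D(P_{\mathbf Z}\|Q_0^{\mathbf s})\le\Delta+D(P_{\mathbf Z}\|Q_0^{\mathbf s}).
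$$

If we keep $T$, the same chain rule bounds the leakage by $\Delta$ even given the seed and $\ell$, since $(T,G)$ determines both.

The $Z_i$ are independent, with laws $Q_0^{s_i}+\alpha(Q_1^{s_i}-Q_0^{s_i})$. The expansion $(1+x)\ln(1+x)=x+x^2/2+O(|x|^3)$ thus gives

$$
D(P_{\mathbf Z}\|Q_0^{\mathbf s})=\sum_i\Big(\frac{\alpha^2}{2}\chi^{s_i}+O(\alpha^3)\Big)=\frac{k^2}{2n}\big(\chi_{\mathbf s}+o(1)\big).
$$

Since $k/\ln n\to\infty$, (4) gives $\Delta=o(1/n)=o(k^2/n)$. The bounds on $S$ and $C$ follow.

### Key length

Let $\bar p=\Phi\bar P_{\mathbf s}$. Condition on $N$, and fix $1\le j\le N$ and a symbol $a$. Put $p_i=(\Phi P_1^{s_i})(a)$.

The times $\pi_1,\dots,\pi_j$ are sampled uniformly without replacement, and all of them carry pulses. So each of the $j$ indicators $\mathbf 1\{U_{\pi_i}=a\}$ has mean $\frac1n\sum_ip_i=\bar p(a)$. By Cauchy–Schwarz, the product of two distinct indicators has mean

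$$
\frac{(\sum_ip_i)^2-\sum_ip_i^2}{n(n-1)}\le\bar p(a)^2 .
$$

The covariances are therefore nonpositive, and the empirical frequency of $a$ has variance at most $1/j$.

Also, $N$ has mean $k$ and variance at most $k$. So $N/k=1+o_P(1)$, and $N\ge t$ with probability tending to one. Apply Chebyshev's inequality with $j=t$ and with $j=N$. Since $D(\cdot\|u)$ is uniformly continuous on the laws on $q$ points,

$$
\hat D_t=D(\bar p\|u)+o_P(1),\qquad \hat D_N=D(\bar p\|u)+o_P(1). \tag{5}
$$

By Lemma 2, $D(\bar p\|u)\ge D_{\mathbf s}-\varepsilon$. Together with (2) and (5), this gives

$$
\ell\ln2-r\ \ge\ k(\hat D_t-2\varepsilon)-1-r\ \ge\ k\big(D_{\mathbf s}-3\varepsilon-o_P(1)\big),
$$

which proves the claim about the key length.

### Reliability

The lengths always agree, so there is no error when $\ell=0$. Condition on all the randomness except $A$, and suppose $\ell>0$.

The true candidate $w=M$ has score $\hat D_N$. For $w\ne M$, the string $B-Aw=U+A(M-w)$ is uniform on $\mathbb F$. Its restriction to the pulse times therefore consists of $N$ independent uniform symbols.

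These symbols have any given type $\nu$ with probability at most $e^{-ND(\nu\|u)}$, because each string of type $\nu$ is exactly $e^{-ND(\nu\|u)}$ times as likely under $u^N$ as under $\nu^N$. There are at most $(n+1)^q$ types. By the union bound, the conditional probability that some wrong candidate scores at least $\hat D_N$ is at most

$$
2^{d+\ell}(n+1)^qe^{-N\hat D_N}
\le\exp\Big(-\varepsilon k+\big(k\hat D_t-N\hat D_N\big)+q\ln(n+1)+1\Big)
=e^{-k(\varepsilon-o_P(1))}.
$$

The last step uses (5), $N/k=1+o_P(1)$ and $\ln n=o(k)$. The conditional error probability is thus $o_P(1)$. It is also at most $1$, so its mean $P_e$ tends to zero. This proves Theorem 1. ∎

## 5. Proof of Theorem A

The terms $I^s$ always vanish. Indeed, $W_0^s=P_0\times Q_0^s$, so

$$
\ln\frac{W_1^s(y,z)}{W_0^s(y,z)}=\ln\frac{W_1^s(y,z)}{P_1^s(y)Q_1^s(z)}+\ln\frac{P_1^s(y)}{P_0(y)}+\ln\frac{Q_1^s(z)}{Q_0^s(z)},
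$$

and averaging under $W_1^s$ gives $I^s=0$.

Take any integers $k$ with $k/\ln n\to\infty$ and $k/\sqrt n\to0$. This is the whole range of pulse densities $\alpha=k/n$ considered in [1]. The threshold on $n$ in Theorem 1 does not depend on $\mathbf s$. We may therefore let $\varepsilon=\varepsilon_n\to0$ slowly and obtain one sequence of codes for all state sequences.

These codes satisfy $m=\omega(\log n)$, $P_e\to0$, $S\to0$ and

$$
C\le\tau_n:=\frac{k^2}{2n}(\chi_{\mathbf s_n}+\varepsilon_n)\to0 .
$$

With probability at least $1-\varepsilon_n$,

$$
\frac{\ell\ln2-r}{\sqrt{n\tau_n}}\ \ge\ R_n:=\sqrt2\,\frac{D_{\mathbf s_n}-4\varepsilon_n}{\sqrt{\chi_{\mathbf s_n}+\varepsilon_n}} .
$$

If the fraction of ones in $\mathbf s_n$ tends to $\beta$, then $R_n\to R(\beta)$ by continuity. If the denominator of $R(\beta)$ is zero and its numerator is positive, this says $R_n\to\infty$. If both are zero, $R(\beta)$ is undefined and nothing is asserted. ∎

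### Removing the $o(1)$ in (1)

For any given $(\mathbf s_n)$, the value $R(\beta)$ is achievable with no $o(1)$, still with a uniform seed. If $R(\beta)=0$, staying idle without a seed suffices. If $0<R(\beta)<\infty$, we stay idle with a small probability, a device familiar from variable-length coding [12].

Add to the seed a uniform element of $\{1,\dots,h_n\}$, where $2\le h_n\le n$ and $h_n\to\infty$. When it equals $1$, Alice sends only zeros, Bob draws $F$ and $K$ independently and uniformly, and both output length $0$.

This does not increase $P_e$. By convexity of relative entropy, it does not increase $S$, and $\tau_n$ may be replaced by $(1-1/h_n)\tau_n$. With probability tending to one, the throughput is then at least

$$
\frac{R_n-(\ln n)/\sqrt{n\tau_n}}{\sqrt{1-1/h_n}} .
$$

The numerator tends to $R(\beta)$ and does not involve $h_n$. So the ratio is eventually at least $R(\beta)$ if $h_n$ grows slowly enough. Only $h_n$ depends on the state sequence, through its speed of convergence.

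Under the literal definition in [1], which allows nonuniform seeds and charges their Shannon entropy, even this dependence can be removed, though only through an accounting artifact. Consider a seed that consists of $n^2$ uniform bits with probability $1-1/n$ and is empty otherwise. Its entropy is at most $n^2-n+1$ bits, so outputting it as key shows an apparent gain of $n-1$ bits with probability tending to one. Theorem 1 uses a uniform seed of negligible size, so its key is really generated by the channel.
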